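\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\eps}{\varepsilon}
\newcommand{\NC}{N_C}
\newcommand{\NL}{N_\ell}
\newcommand{\ledger}{\mathcal{L}}

\title{Colordag Revisited: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abraham, Dolev, Eyal, and Halpern designed \emph{Colordag} to maintain a
ledger and to be an $\eps$-sure Nash equilibrium whenever each miner has
less than half of the mining power. We give a short analysis, in which one
lemma about longest paths yields all the ledger and revenue properties and,
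after a simple count, the equilibrium. For every delay bound $\Delta$ and
every $\eps>0$, we obtain parameters that make Colordag an $\eps$-sure
equilibrium. The original paper asserts this for all parameters that it
calls suitable. We show that this stronger assertion is false: if
$\Delta\ge3$, a run of $T$ rounds needs $\Omega(T/\eps)$ colors, which
matches our upper bound for fixed $\Delta$. With a constant number of colors,
the ledger properties hold for every $\Delta$, and the equilibrium is
$\eps$-sure if $\Delta=1$ and approximate otherwise.
\end{abstract}

\section{Introduction}

Bitcoin~\cite{nakamoto} keeps a secure ledger as long as miners with a
majority of the computational power follow its protocol~\cite{gkl,pss}.
Following it is not always in their interest, since a minority miner can
raise its share of the rewards by withholding blocks~\cite{es}.
Fruitchains~\cite{fruit} makes the possible gain small, and Sliwinski and
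Wattenhofer~\cite{sw} penalize competing blocks in a directed acyclic graph.

Abraham, Dolev, Eyal, and Halpern~\cite{colordag} ask for more. Outside an
event of probability $\eps$, no deviation should gain anything, even if the
deviator can see the future. They call this an \emph{$\eps$-sure Nash
equilibrium} (NE). Their protocol, Colordag, gives each block one of $\NC$
random colors, and pays for a block if it lies near the longest path of its
color and has no rival at its depth. Their main result is that, if each
miner's power is at most $\alpha<1/2$, the parameters can be chosen so that
Colordag is an $\eps$-sure NE and satisfies ledger consistency, ledger
growth, ledger quality, and revenue consistency.

We give a short proof of this statement (Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}). It rests on three ideas.
\begin{enumerate}
\item We call a block \emph{good} if it is honest and its color does not
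recur before everybody has heard of it. The good blocks of a color form a
chain, and they can be counted by a biased random walk. One majority
condition then replaces the separate estimates of mining share and forking
loss in~\cite{colordag}.
\item Any two longest paths, in any two views, share a recent good block
(Lemma~\ref{lem:meet}). This is the only argument in which paths race each
other. It replaces the separate arguments of~\cite{colordag} for
acceptability, growth, and quality, and the case analysis of three
interleaved paths used there for consistency.
\item To treat unboundedly many miners at once, we take a union bound over
the rounds, naming each miner by a round in which it is chosen. This replaces
an optimization over power profiles.
\end{enumerate}

\paragraph*{What we do not prove}
The equilibrium corollary of~\cite{colordag} is stated for \emph{every}
parameter tuple that is ``suitable'' in the sense of that paper. We do not
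prove it in that form, because it is false. Its proof assumes that all blocks
are paid when nobody deviates, and that a deviator loses a block for each
honest block it forks. Network delay invalidates both assumptions.
Theorem~\ref{thm:limit} gives a three-miner network with $\Delta=3$ in which
delaying a broadcast by one round is profitable. There, an $\eps$-sure NE
needs so many colors that the ledger is almost always empty. So for general
$\Delta$, no proof can provide an $\eps$-sure NE and a useful ledger
together. We prove each of the two for all $\Delta$, both together for
$\Delta=1$, and a useful ledger together with an $\eps$-NE for all $\Delta$.

\paragraph*{Earlier work}
Matching honest blocks to adversarial blocks of equal depth is a standard
tool for Nakamoto consensus~\cite{gkl,pss}. Lemma~\ref{lem:meet} adapts the
form given by Ren~\cite{ren} and by Li, Guo, and Ren~\cite{lgr}, and our good
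blocks are Ren's non-tailgaters with time reversed. From~\cite{colordag} we
keep the idea of charging each forked honest block to a block of the
deviator, and the splicing of paths to show that a block is acceptable.
Bar-Zur, Tamar, and Eyal~\cite{mad} analyze one-color Colordag numerically,
and Mueller-Frank, Pan, and Tamuz~\cite{mpt} construct an exact equilibrium
for Bitcoin mining; neither model has delays between honest miners. Maeda et
al.~\cite{maeda} study incentives to slow down propagation in Bitcoin. We
know of no other proof of the Colordag theorem, and of no earlier
counterexample.

Sections~\ref{sec:model}--\ref{sec:colordag} recall the model, the game, and
the protocol. Section~\ref{sec:analysis} contains the analysis and the
counterexample, with two short verifications left to the appendices.
Section~\ref{sec:conclusion} lists what remains open.

\section{Model and Desiderata}\label{sec:model}

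The definitions in this section and the next two are those
of~\cite{colordag}.

\subsection{Model}

The system runs in rounds $1,\dots,T$. A scheduler first fixes, for each
miner, an interval in which it is \emph{active} and its \emph{power} in each
of these rounds. In each round the powers sum to $1$, and none exceeds
$\alpha<1/2$. All probabilities are conditional on this first step. Then,
independently in each round, the scheduler chooses a miner with probability
equal to its power and, independently, a uniform color in
$\{1,\dots,\NC\}$. We call this sequence of miners and colors the
\emph{schedule}. Its distribution does not depend on the miners' strategies.

The chosen miner may generate one block, which receives the round's color.
Its parents are blocks known to the miner, none an ancestor of another. The
miner may broadcast the block at once, later while it is still active, or
never. A block broadcast in round $t$ is known to everybody by the start of
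round $t+\Delta$. Subject to this bound, the scheduler chooses the delay for
each recipient. A miner who learns of a block also learns of its ancestors.
We write $G_j^t$ for the \emph{blockdag} of published blocks known to miner
$j$ in round $t$, and $a\prec b$ if $a$ is a proper ancestor of $b$. A
deviating miner may know all the scheduler's choices in advance.

\subsection{Desiderata}

A ledger function maps a blockdag $G$ to a sequence $\ledger(G)$ of its
blocks. A revenue scheme assigns a revenue $r(G,b)$ to each block $b$, which
is $0$ if $b\notin G$. We want constants $K_1,\dots,K_4$ and $\mu>0$ such
that the following hold for all miners $j,j'$ and rounds $t\le t'$.
\begin{description}
\item[Ledger consistency.] Without its last $K_1$ blocks, $\ledger(G_j^t)$
is a prefix of $\ledger(G_{j'}^{t'})$.
\item[Ledger growth.] If $t'-t\ge K_2$, then $\ledger(G_j^{t'})$ is longer
than $\ledger(G_j^t)$.
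\item[Ledger quality.] If $t'-t\ge K_3$, then honest miners generated at
least a fraction $\mu$ of the blocks that are in $\ledger(G_j^{t'})$ but not
in $\ledger(G_j^t)$.
\item[Revenue consistency.] If $b$ is published in round $t$ and
$t',t''\ge t+K_4$, then $r(G_j^{t'},b)=r(G_{j'}^{t''},b)$.
\end{description}

\section{Revenue Scheme and $\eps$-Sure NE}

Let $x$ be the total revenue of miner $i$'s blocks, and let $y$ be that of
the blocks that other miners publish while $i$ is active. The \emph{utility}
of $i$ is $x/(x+y)$, with $0/0=0$. We evaluate revenues in the final
blockdag, which consists of all published blocks. (The proof of
Proposition~\ref{prop:dev} works equally well in any $G_j^t$ that contains
the blocks published while $i$ was active.)

\begin{definition}
A strategy profile is an \emph{$\eps$-sure NE} if each miner $i$ has an event
$H_i$, determined by the scheduler and of probability at least $1-\eps$, such
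that no deviation by $i$ raises its expected utility conditional on $H_i$. It
is an \emph{$\eps$-NE} if no deviation raises a miner's expected utility by
more than $\eps$.
\end{definition}

\section{Colordag}\label{sec:colordag}

An \emph{honest} miner, when chosen, generates a block whose parents are all
the leaves of its blockdag, and broadcasts it at once.

\paragraph*{Minors}
The \emph{minor} of color $c$ consists of the blocks of color $c$, ordered by
$\prec$, with an edge from $a$ to $b$ if $a\prec b$ and no block of color $c$
lies between them in this order. We add a source $b^0$ below all blocks and a
sink $b^*$ above them. A \emph{path} runs from $b^0$ to $b^*$ unless we say
otherwise. Thus paths are the maximal chains. The \emph{depth} $d(b)$ is the
largest number of blocks in a chain of $b$'s color that ends at $b$, with
$d(b^0)=0$. It depends only on the ancestors of $b$, so all miners agree on
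it. For a minor $V$, let $d(V)$ be the largest depth of a block in $V$.

The \emph{canonical path} is the lexicographically first longest path, with
respect to a fixed order on blocks, such as the order of their hashes. (Like
its color, a block's rank in this order is modeled as assigned to its round
by the scheduler. This matters only in Theorem~\ref{thm:limit}.) The part of
the canonical path up to a block $u$ is the first longest path from $b^0$ to
$u$, since a better one could be substituted for it. This part depends only
on the ancestors of $u$. Hence:
\begin{equation}\label{eq:prefix}
\text{two canonical paths that share a block $u$ agree up to $u$.}
\end{equation}
The same substitution shows that the $k$th block of any longest path has
depth $k$.

\paragraph*{Revenue and ledger}
Fix an integer $\NL\ge1$. A block is \emph{acceptable} if it lies on a path
whose symmetric difference with the canonical path of its color has fewer
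than $\NL$ blocks. A block is \emph{paid}, and has revenue $1$, if it is the
only acceptable block of its color and depth. Other blocks have revenue $0$.
The ledger is the canonical path of one fixed color $\hat c$.

\section{Analysis}\label{sec:analysis}

Let $\eps\in(0,1)$, and suppose that
\begin{equation}\label{eq:params}
\delta:=(1-\alpha)\Bigl(1-\frac1{\NC}\Bigr)^{\Delta-1}-\frac12>0
\qquad\text{and}\qquad
\NL\ge\frac2{\delta^2}\ln\frac{3\NC T^3}{\eps}.
\end{equation}
The first condition holds once $\NC$ exceeds a constant depending only on
$\alpha$ and $\Delta$. Put $W=2\NC(\NL+1)$.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:params}.
\begin{enumerate}
\item[(a)] With probability at least $1-\eps$, the schedule is such that all
four desiderata hold in every history with at most one dishonest miner. The
constants are $K_1=\NL$, $K_2=W$, $K_3=2W$, $K_4=5W$, and $\mu=1/(2\NL)$.
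\item[(b)] Colordag is an $\eps'$-sure NE for
$\eps'=\eps+\bigl((\Delta-1)T+\NL^2\bigr)/\NC$.
\item[(c)] If each miner is active for at least $\NL$ rounds, then the term
$\NL^2$ in~(b) can be dropped, and Colordag is also an
$\bigl(\eps+4(\Delta-1)/(\delta\NC)\bigr)$-NE.
\end{enumerate}
\end{theorem}

The hypothesis of~(c) is also made in the deviation proposition
of~\cite{colordag}.

We begin with the schedules on which the proof works. Fix a color $c$ and a
miner $i$. Call the rounds of color $c$ \emph{slots}, and number them
$1,2,\dots$ in order. A slot is \emph{good} (for $i$) if its miner is not $i$
and none of the next $\Delta-1$ rounds has color $c$. Otherwise it is
\emph{bad}.

\begin{definition}
A schedule is \emph{safe} if, for every miner $i$ and color $c$,
\begin{enumerate}
\item[S1.] every interval of at least $\NL$ slots has more good slots than
bad ones, and
\item[S2.] every interval of $W$ rounds contains more than $\NL$ slots.
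\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:safe}
Under~\eqref{eq:params}, the schedule is safe with probability at least
$1-2\eps/3$.
\end{proposition}

The proof is in Appendix~\ref{app:safe}. Until the proof of
Theorem~\ref{thm:main}, we fix a safe schedule, a history in which all miners
other than $i$ are honest, and a color $c$. We identify each block of color
$c$ with the number of its slot, and regard $b^0$ as a good block in slot
$0$. Every good slot holds a block, which everybody knows by the next slot.
Therefore \emph{the good blocks form a chain}. In particular, they have
distinct depths.

An \emph{$s$-view} is a set of blocks in slots at most $s$ that is closed
under ancestors of color $c$ and contains every good block in these slots.
Restricting an $s$-view to the slots at most $r\le s$ gives an $r$-view. Let
$n(t)$ be the number of slots up to round $t$. The minor of $G_j^t$ contains
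every good block before slot $n(t)$, so it is an $n(t)$-view or, if block
$n(t)$ is good and has not yet arrived, an $(n(t)-1)$-view. The minor of the
final blockdag is an $n(T)$-view.

\begin{lemma}\label{lem:meet}
Let $P$ and $P'$ be longest paths in an $s$-view $V$ and an $s'$-view $V'$.
Then $P$ and $P'$ share a good block $u>\min(s,s')-\NL$.
\end{lemma}

\begin{proof}
By symmetry, assume $d(V)\le d(V')$. Let $u$ be the last good block common to
$P$ and $P'$, possibly $b^0$. Let $v$ be the first good block of $P'$ of depth
greater than $d(V)$. If there is none, put $v=\max(s,s')+1$. All good blocks
up to slot $s$ lie in $V$, so $v>s$. It therefore suffices to show that the
open interval $(u,v)$ has fewer than $\NL$ slots. For each good $g$ in
$(u,v)$, we find a bad block in $(u,v)$ of the same depth. These bad blocks
are distinct, so S1 finishes the proof.

We have $u\prec g$. If $v$ was chosen on $P'$, then $g\prec v$. Otherwise $g$
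lies in $V$ or $V'$, so $d(g)\le d(V')$. In both cases $P'$ has a block $z'$
of depth $d(g)$, and $u<z'<v$. If $z'\ne g$, then $z'$ is bad, as required.
If $z'=g$, then $d(g)\le d(V)$ by the choice of $v$. So $P$ has a block $z$
of depth $d(g)$, and $u<z\le s<v$. By the choice of $u$ we have $z\ne g$, so
$z$ is bad.
\end{proof}

\begin{proposition}\label{prop:path}
Let $V$ be an $s$-view with canonical path $P$.
\begin{enumerate}
\item[(i)] Any $\NL$ consecutive slots in $[1,s]$ contain a good block of $P$.
\item[(ii)] Every good block of $V$ is acceptable.
\item[(iii)] If $V'$ is an $s'$-view and $s'\ge s+\NL$, then
$d(V')>d(V)+(s'-s-\NL)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $r$ be the last of these slots. Apply Lemma~\ref{lem:meet} to $V$ and
its restriction to the slots at most $r$.

(ii) Let $g$ be a good block of $V$ not on $P$. Let $u$ and $v$ be the
nearest good blocks of $P$ before and after $g$. If there is none after $g$,
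take $v=b^*$ and count it as slot $s+1$. Since $u\prec g\prec v$, we can
reroute $P$ between $u$ and $v$ so that it passes through $g$. This changes
$P$ only in the slots of $(u,v)$, and by~(i) there are fewer than $\NL$ of
them.

(iii) Let $u$ be the last good block of $P$. Then $d(V)\le d(u)+s-u$, and
$s-u<\NL$ by~(i). By S1, more than half of the slots in $(u,s']$ are good.
Their blocks form a chain above $u$ in $V'$, so
\[
d(V')>d(u)+\frac{s'-u}2\ge d(V)+\frac{s'-s}2-\frac{s-u}2
>d(V)+\frac{s'-s-\NL}2.\qedhere
\]
\end{proof}

The three ledger properties are now immediate; Appendix~\ref{app:ledger}
checks the constants.

\begin{proposition}\label{prop:ledger}
Ledger consistency, growth, and quality hold with the constants of
Theorem~\ref{thm:main}(a).
\end{proposition}

We turn to incentives. A round \emph{collides} if another round at distance
less than $\Delta$ has the same color. Suppose that $i$ is active for $n$
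rounds, that it is chosen in $m$ of them, and that $D$ of the $n$ rounds
collide. Put $\Gamma=n-2m$. All these numbers depend only on the schedule.

\begin{proposition}\label{prop:dev}
If $\Gamma>0$, then no deviation raises the utility of $i$ by more than
$2D/\Gamma$. If $D=0$ and the $n$ rounds have distinct colors, then no
deviation raises it at all.
\end{proposition}

\begin{proof}
Suppose first that everybody is honest. A block from a non-colliding round is
comparable with every other block of its color. So it lies on every path, is
alone at its depth, and is paid. The utility of $i$ is thus at least
$(m-D)/n$.

Now let $i$ deviate. While $i$ is active, the other miners generate at least
$n-m-D$ blocks in non-colliding rounds. Each of these is good, hence
acceptable by Proposition~\ref{prop:path}(ii). Each is also comparable with
every other honest block of its color. So if one is unpaid, then it shares
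its color and depth with an acceptable block of $i$, which is unpaid too, and
different ones give different blocks of $i$. If $k$ of them are unpaid, then
\[
x\le m-k\qquad\text{and}\qquad y\ge n-m-D-k\ge x+\Gamma-D.
\]
If $D<\Gamma$, it follows that
\[
\frac x{x+y}\le\frac x{2x+\Gamma-D}\le\frac m{n-D}\le\frac{m+D}n,
\]
so the gain is at most $2D/n\le2D/\Gamma$. If $D\ge\Gamma>0$, the bound
holds because utilities lie in $[0,1]$. Finally, if $D=0$ and the $n$ colors
are distinct, then $k=0$. Hence $x\le m$ and $y\ge n-m$, and the utility is
at most $m/n$.
\end{proof}

\begin{proposition}\label{prop:revenue}
Revenue consistency holds with $K_4=5W$.
\end{proposition}

\begin{proof}
Let $b$ have color $c$ and be published in round $t$. Let $V$ and $V'$ be the
minors of two miners' blockdags in rounds at least $t+5W$, with canonical
paths $P$ and $P'$. By S2 they are an $s$-view and an $s'$-view with, say,
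$s'\ge s\ge n(t)+5\NL$. The set of all blocks in slots at most $n(t)$ is an
$n(t)$-view containing $b$, so $d(V)>d(b)+2\NL$ by
Proposition~\ref{prop:path}(iii). By Lemma~\ref{lem:meet}
and~\eqref{eq:prefix}, $P$ and $P'$ agree up to a block that is followed by
fewer than $\NL$ blocks of $P$. So they agree at least up to depth
$d(b)+\NL$.

Let $z$ be a block of depth $d(b)$ that is acceptable in one of the two
views, as witnessed by a path $Q$. Since $Q$ misses fewer than $\NL$ blocks
of the canonical path, it contains a common block $w$ of $P$ and $P'$ with
$d(b)<d(w)\le d(b)+\NL$. Follow $Q$ up to $w$, and then follow the canonical
path of the other view. The result is a path in the other view, because that
view contains all ancestors of $w$. It passes through $z$, and it differs
from the canonical path only where $Q$ did. So $z$ is acceptable in both
views. The two views therefore have the same acceptable blocks of depth
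$d(b)$, and give $b$ the same revenue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(a) follows from Propositions~\ref{prop:safe}, \ref{prop:ledger},
and~\ref{prop:revenue}.

For the rest, fix $i$. If $n\ge\NL$, then $\Gamma>\delta n$ except with
probability $e^{-\delta^2n/2}\le\eps/3$. This is
inequality~\eqref{eq:azuma} of Appendix~\ref{app:safe}, since $\Gamma$ is a
sum of $n$ independent signs, each of mean at least $1-2\alpha\ge2\delta$. If
$n<\NL$, then the $n$ rounds have distinct colors except with probability
$\NL^2/\NC$. In either case, $D=0$ except with probability
$(\Delta-1)T/\NC$. Let $H_i$ be the event that the schedule is safe and none
of these exceptions occurs. By Proposition~\ref{prop:dev}, no deviation gains
anything on any schedule in $H_i$. This proves~(b) and the first claim
of~(c).

Finally, if $n\ge\NL$, the gain is at most $2D/(\delta n)$ outside an event
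of probability $\eps$, and it is always at most $1$. Since
$\mathbb{E}D\le2(\Delta-1)n/\NC$, the second claim of~(c) follows.
\end{proof}

\begin{corollary}\label{cor:main}
For all $\alpha<1/2$, $\Delta\ge1$, and $\eps\in(0,1)$, and all sufficiently
large $T$, there are $\NC$ and $\NL=O(\log T)$ for which Colordag is an
$\eps$-sure NE and satisfies the four desiderata with probability at least
$1-\eps$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps/2$ in place of $\eps$, with
$\NC=\lceil2\Delta T/\eps\rceil$, and with the least $\NL$ allowed
by~\eqref{eq:params}. As $T$ grows, $\delta$ tends to $1/2-\alpha$. So
$\NL=O(\log T)$, and eventually $\NL^2\le T$.
\end{proof}

\begin{note}
The parameters of Corollary~\ref{cor:main} have $W>T$, so the desiderata say
little there. They are meaningful when $\NC$ is a constant, and then
$K_1,\dots,K_4$ are $O(\log(T/\eps))$. For such $\NC$,
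Theorem~\ref{thm:main}(c) gives an $\eps$-sure NE if $\Delta=1$, and a
$2\eps$-NE for any $\Delta$ once $\NC\ge4(\Delta-1)/(\delta\eps)$. The next
theorem shows that the large $\NC$ in the corollary is forced by the
protocol.
\end{note}

\begin{theorem}\label{thm:limit}
Let $\Delta\ge3$ and $\NC,\NL\ge1$. There is a scheduler with three miners of
power $1/3$, active throughout, for which Colordag is not an $\eps$-sure NE
for any
\[
\eps<p:=1-\exp\Bigl(-\frac{\lfloor T/3\rfloor}{27\NC}\Bigr).
\]
If the deviator can foresee the chosen miners but not the colors, the same
holds with $\NC^2$ in place of $\NC$.
\end{theorem}

\begin{proof}
Let messages from miner~2 to miner~3 take three rounds, and all other
messages one round. Divide the rounds into consecutive triples. Call a triple
\emph{exposed} if its miners are $2,1,3$ in this order, and call its blocks
$b,a,b'$. Under honest play $b\prec a\prec b'$, because miner~3 learns of $b$
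through $a$. Suppose that miner~1 instead builds $a$ as prescribed but
broadcasts it one round late. Then $b\prec a$, while $b'$ is incomparable
with both. Miner~1 does this in the exposed triples selected by one of two
rules, and is otherwise honest. Rule~A selects those in which $b$ and $b'$
have the same color. Rule~B, which uses no future colors, selects those in
which $b$ and $a$ have the same color.

With or without the deviation, all blocks that precede an exposed triple have
reached the miners of $b$, $a$, and $b'$ when these are generated. Also, all
three blocks have reached everybody by the round after the triple. So the
exposed triples and the stretches between them cut the blockdag into pieces,
each lying entirely above the one before. The deviation changes the order
$\prec$ only inside the selected triples. In each minor, the paths are the
concatenations of paths of the pieces, the canonical path is the
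concatenation of their canonical paths, and blocks of equal depth lie in the
same piece. Hence whether a block is paid is decided within its piece, and
only the selected triples need to be examined.

Honest play pays all three blocks of a selected triple. After the deviation
there are two cases.
\begin{itemize}
\item The color of $b'$ differs from that of $b$. Then we are using Rule~B,
so it differs from that of $a$ too, and all three blocks are still paid.
\item The blocks $b$ and $b'$ have the same color. Then they have the same
depth, so at most one of them is paid. Within the piece, $a$ lies on the
unique longest path of its color and is alone at its depth, so it is still
paid.
\end{itemize}
Thus the revenue of miner~1 is unchanged and that of the others never rises.
The utility of miner~1 strictly increases if the second case occurs at least
once. It occurs independently in each triple, with probability $1/(27\NC)$
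under Rule~A and $1/(27\NC^2)$ under Rule~B. So Rule~A never loses, and gains
with probability at least $p$. Conditional on any event of probability at
least $1-\eps>1-p$, it is therefore strictly better than honest play. The
same argument applies to Rule~B.
\end{proof}

\begin{note}
The suitable tuples supplied by~\cite{colordag} have $\NL<T$, and condition
SH3 of that paper then requires every color to occur. So they have
$\NC\le T+1$, which gives $p>1/100$ for $T\ge20$. Hence, for $\alpha=1/3$,
$\Delta=3$, and $\eps\le1/100$, none of them makes Colordag an $\eps$-sure
NE. For the numerical example in~\cite{colordag}, with $\Delta=5$, $\NC=10$,
and $T=10^{11}$, both rules gain with overwhelming probability. More
generally, an $\eps$-sure NE for this scheduler, with $\eps\le1/2$ and
$T\ge3$, forces $T/\NC=O(\eps)$. The ledger is then empty except with
probability $O(\eps)$.
\end{note}

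\section{Conclusion}\label{sec:conclusion}

The guarantees of Colordag follow from the fact that longest paths share a
recent good block, together with a count of unpaid blocks. The count also
isolates the one source of profit left to a deviator, namely rounds of the
same color that are less than $\Delta$ apart. Adding colors makes this profit
small, but for $\Delta\ge3$ it rules the profit out only when the ledger is
almost always empty.

We have not determined how many colors an $\eps$-sure NE needs when
$\Delta=2$, or when the deviator cannot foresee colors. It would also be
interesting to find a revenue scheme that penalizes forks and remains an
$\eps$-sure NE under arbitrary bounded delays, with a growing ledger.

\appendix

\section{The Probability of a Safe Schedule}\label{app:safe}

We use two standard bounds. The first is the Azuma--Hoeffding
inequality~\cite{azuma,hoeffding}. If $X_1,\dots,X_q\in\{-1,1\}$, and each
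has conditional mean at least $2\delta$ given its predecessors, then
\begin{equation}\label{eq:azuma}
\Pr\Bigl(\sum_kX_k\le\delta q\Bigr)\le e^{-\delta^2q/2}.
\end{equation}
The second is the Chernoff bound~\cite{mu}: a binomial variable of mean
$\lambda$ is at most $\lambda/2$ with probability at most $e^{-\lambda/8}$.

\begin{proof}[Proof of Proposition~\ref{prop:safe}]
By~\eqref{eq:params}, $e^{-\delta^2\NL/2}\le\eta:=\eps/(3\NC T^3)$ and
$\delta\NL\ge2$. Continue the schedule forever after round $T$, with new
miners and random colors. This can only turn good slots into bad ones.

Fix $i$ and $c$. Let $X_k=1$ if slot $k$ is good, and $X_k=-1$ otherwise.
Condition on the rounds of slots $1,\dots,k$ and the miners of slots
$1,\dots,k-1$, which determine $X_1,\dots,X_{k-1}$. Slot $k$ is then good
with probability at least $(1-\alpha)(1-1/\NC)^{\Delta-1}=1/2+\delta$.
By~\eqref{eq:azuma}, for each interval $I$ of at least $\NL$ slots,
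$\sum_{k\in I}X_k>2$ except with probability $\eta$.

Now fix a round $t$, and condition on its miner being $i$. This amounts to
overwriting the miner of round $t$ in an unconditioned schedule, which
changes the sum by at most $2$. So, except with probability $\eta$, the
interval $I$ has more good than bad slots for whichever miner is chosen in
round $t$. Take a union bound over the $T$ rounds, the $\NC$ colors, and the
at most $T^2$ intervals $I\subseteq[1,T]$. Except with probability $\eps/3$,
S1 holds for every miner that is ever chosen. It then holds for the remaining
miners too, since a slot that is good for some miner is good for a miner that
is never chosen.

The number of slots in $W$ given rounds is binomial with mean $2(\NL+1)$. It
is at most $\NL$ with probability at most $e^{-\NL/4}\le\eta$, as
$\delta\le1/2$. So S2 fails with probability at most $\NC T\eta\le\eps/3$.
\end{proof}

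\section{Verifying the Ledger Properties}\label{app:ledger}

\begin{proof}[Proof of Proposition~\ref{prop:ledger}]
Take $c=\hat c$ and $t\le t'$. The two ledgers in question are the canonical
paths $P$ and $P'$ of an $s$-view and an $s'$-view, where
$s\in\{n(t)-1,n(t)\}$ and $s'\in\{n(t')-1,n(t')\}$.

\emph{Consistency.} By Lemma~\ref{lem:meet} and~\eqref{eq:prefix}, $P$ and
$P'$ agree up to a block $u\ge n(t)-\NL$. At most $\NL$ blocks of $P$ follow
$u$.

\emph{Growth.} If $t'-t\ge W$, then $s'\ge s+\NL$ by S2, so $P'$ is longer
than $P$ by Proposition~\ref{prop:path}(iii).

\emph{Quality.} Let $t'-t\ge2W$, $q=n(t')-n(t)$, and
$f=\lfloor(q-1)/\NL\rfloor$. By S2, $f\ge2$. By
Proposition~\ref{prop:path}(i), $P'$ has at least $f$ good blocks in the
slots strictly between $n(t)$ and $n(t')$. These are honest and are not on
$P$. Every block of $P'$ that is not on $P$ comes after $u$, so there are at
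most $q+\NL\le(f+2)\NL\le2f\NL$ such blocks.
\end{proof}

\end{document}
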